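\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\DeclareMathOperator{\PGL}{PGL} \DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO} \DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}

\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\Gamma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title[Spectral decomposition of shifted convolution sums]{A short proof of the spectral decomposition of shifted convolution sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


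\keywords{shifted convolution sums, spectral decomposition, Casimir operator, Sobolev inequality, Kirillov model}

\begin{abstract}
We give a short proof of the Blomer--Harcos spectral decomposition of the shifted convolution sums attached to two cusp forms of level one, with slightly stronger uniform bounds. The spectral weights are estimated by a choice of signs in Sobolev's inequality followed by one contour shift. This treats holomorphic forms, Maass forms and Eisenstein series together. It needs no estimates for special functions, no bounds for $L$-functions, and no Weyl law. The decomposition of the associated Dirichlet series follows by a single Mellin transform.
\end{abstract}

\subjclass[2020]{Primary 11F30, 11F70, 11F72}

\maketitle
\tableofcontents

\section{Introduction}

Put $G=\PGL_2(\RR)$ and $\GG=\PGL_2(\ZZ)$, and write
\[L^2(\GG\backslash G)=\int_\tau V_\tau\,d\tau\]
for the decomposition into irreducible automorphic representations. Apart from the trivial representation $\tau_0$, each $\tau$ comes from a holomorphic cusp form, a Maass cusp form, or a unitary Eisenstein series for $\SL_2(\ZZ)$. We take this form to be a Hecke eigenform with eigenvalues $\lambda_\tau(n)$, and we write its Laplace eigenvalue as
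\[\lambda_\tau=1/4-\nu_\tau^2,\qquad \Re\nu_\tau\geq 0,\quad\Im\nu_\tau\geq 0.\]
The measure $d\tau$ is counting measure on the discrete spectrum and $d\nu_\tau/(2\pi i)$ on the continuous spectrum. We abbreviate $\tilde\lambda_\tau:=1+|\lambda_\tau|$ and $d^\times u:=du/|u|$, and for $W\in C^d(\RR^\times)$ we set
\[\|W\|_{A^d}:=\sum_{j=0}^d\left(\int_{\RR^\times}(|u|+|u|^{-1})^d\,|W^{(j)}(u)|^2\,d^\times u\right)^{1/2}.\]

Our purpose is to give a simpler proof of the main theorem of Blomer and Harcos \cite{BH1}. We obtain it in the following form.

\begin{theorem}\label{theorem1}
Let $\pi_1,\pi_2$ be cuspidal automorphic representations of $\GG\backslash G$. Given integers $a,b,c\geq 0$, put $r:=9+a+b+2c$, and suppose that $W_1,W_2:\RR^\times\to\CC$ have finite $A^{2r}$-norms. Then there are functions $W_\tau\in C^a(0,\infty)$, depending only on $\pi_{1,2}$, $W_{1,2}$ and $\tau$, with the following properties.

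$\bullet$ For every integer $h>0$ and every $Y>0$,
\begin{equation}\label{main}
\sum_{\substack{m+n=h\\ mn\neq 0}}\frac{\lambda_{\pi_1}(|m|)\lambda_{\pi_2}(|n|)}{\sqrt{|mn|}}
W_1\left(\frac mY\right)W_2\left(\frac nY\right)
=\int_{\tau\neq\tau_0}\frac{\lambda_\tau(h)}{\sqrt h}W_\tau\left(\frac hY\right)d\tau.
\end{equation}

$\bullet$ For every $0<\eps<1/4$,
\begin{multline}\label{mainbound}
\int_{\tau\neq\tau_0}\tilde\lambda_\tau^c\,\sup_{y>0}
\frac{\bigl|(y\frac{d}{dy})^aW_\tau(y)\bigr|}{\min(y^{1/2-\eps},y^{1/2-b-\eps})}\,d\tau\\
\ll_{\eps,a,b,c}(\tilde\lambda_{\pi_1}+\tilde\lambda_{\pi_2})^{r}
\sum_{d_1+d_2=2r}\|W_1\|_{A^{d_1}}\|W_2\|_{A^{d_2}}.
\end{multline}
\end{theorem}

The passage from here to Dirichlet series can also be shortened.

\begin{theorem}\label{theorem2}
Let $\pi_1,\pi_2$ be as above, and let $c\geq 0$ and $k>60+12c$ be integers. Then there are functions $F_{k,\tau}$, holomorphic in the strip $1/2<\Re s<3/2$ and depending only on $\pi_{1,2}$, $k$ and $\tau$, with the following properties.

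$\bullet$ For every integer $h>0$ and $1<\Re s<3/2$,
\begin{equation}\label{dirichlet}
\sum_{\substack{m,n\geq 1\\ m-n=h}}
\frac{\lambda_{\pi_1}(m)\lambda_{\pi_2}(n)\,(mn)^{\frac{k-1}{2}}}{(m+n)^{s+k-1}}
=h^{\frac12-s}\int_{\tau\neq\tau_0}\lambda_\tau(h)F_{k,\tau}(s)\,d\tau.
\end{equation}

$\bullet$ For every $\eps>0$ and $1/2+\eps<\Re s<3/2$,
\begin{equation}\label{dirichletbound}
\int_{\tau\neq\tau_0}\tilde\lambda_\tau^c\,|F_{k,\tau}(s)|\,d\tau
\ll_{\eps,k}(\tilde\lambda_{\pi_1}+\tilde\lambda_{\pi_2})^{10+2c}\,|s|^{41/2+4c}.
\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorems~1 and 2 of \cite{BH1}, which have the same hypotheses. The bound given there in place of \eqref{mainbound} has the supremum outside the integral and the exponent $r+2$ on $\tilde\lambda_{\pi_1}+\tilde\lambda_{\pi_2}$. The bound given in place of \eqref{dirichletbound} has the exponents $12+4c$ and $22+4c$.
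\end{remark}

For holomorphic forms the study of \eqref{dirichlet} goes back to Selberg \cite{Se} and Good \cite{Go}. For Maass forms, approximate decompositions were found by Jutila \cite{Ju} and Sarnak \cite{Sa}. The exact formula \eqref{main} was obtained in \cite{BH1} by combining Motohashi's use of the Kirillov model \cite{Mo1} with Sobolev norms in the manner of Venkatesh \cite{Ve}. One realizes $W_i$ by a vector $\phi_i\in V_{\pi_i}$, expands $\phi_1\phi_2$ spectrally, and takes the $h$-th Fourier coefficient. We keep this framework.

The real work is to bound the functions $W_\tau$. In \cite{BH1} each spectral component is split into weights, and the resulting classical Whittaker functions are bounded uniformly in all parameters, with a separate argument for the discrete series. Kirillov norms are then converted into automorphic norms by the Rankin--Selberg method, the Hoffstein--Lockhart bound \cite{HL}, and a lower bound for $\zeta(1+it)$. Finally the contributions are added up by Weyl's law. The extension to totally real fields \cite{BH2} uses the same Whittaker estimates; see \cite{Ma} for general number fields. Michel and Venkatesh \cite[Proposition~3.2.3]{MV} bound Whittaker functions near zero more softly, by Mellin inversion and the local functional equation. Their estimate is local, so the conversion of norms and the summation over $\tau$ remain to be done. In another direction, Motohashi \cite{Mo2} gave a more explicit treatment of the Dirichlet series, and Blomer, Jana and Nelson \cite{BJN} computed the transform in \eqref{main} in terms of $\gamma$-factors when the weights have compact support and $\pi_2$ belongs to the principal series.

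Here we sum over the spectrum first. Multiplying the spectral components of a function by arbitrary signs does not increase its Sobolev norms. Sobolev's inequality therefore bounds $\int|W_\tau(y)|\,d\tau$ at once, although only by $y^{-1/2}$ for small $y$ (Lemma~\ref{lemma1}). The Casimir operator supplies a differential equation that improves this to $y^{1/2-\eps}$ uniformly in $\tau$ (Lemma~\ref{lemma2}). No norm on an individual $V_\tau$ appears in either step, so there is nothing to convert. These two lemmas replace all the steps of \cite{BH1} listed above. The vectors $\phi_i$ are bounded directly from their Fourier series, using only the trivial bound for Hecke eigenvalues (Lemma~\ref{lemma4}).

The individual devices are not new. The choice of signs is the usual passage from unconditional to absolute convergence. Estimating horocycle integrals through the Casimir equation is the method of Ratner \cite{Rat} and Burger \cite{Bu}, of which \cite{Rav} gives a recent account. Our contour shift is analogous to the one in \cite{MV}, with a quadratic polynomial in the role of the $\gamma$-factor. The inequality \eqref{derivatives} below is essentially \cite[Lemma~8.4]{Ve}, and bounds similar to \eqref{calculus} are used in \cite[Section~2.6]{Wu}. We prove everything we need beyond the four classical facts stated in Section~\ref{facts}.

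\section{Bounds for the full spectrum}

\subsection{Notation and classical facts}\label{facts}

Let $e(x):=e^{2\pi ix}$, let $K$ be the image of $\SO_2(\RR)$ in $G$, and put
\[n(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
a(u):=\begin{pmatrix}u&0\\0&1\end{pmatrix}.\]
The Lie algebra $\fg$ of $G$ acts on $C^\infty(\GG\backslash G)$ by right differentiation, and it has the basis
\[H:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
R:=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
L:=\begin{pmatrix}0&0\\1&0\end{pmatrix}.\]
The letter $\DD$ stands for a monomial in $H,R,L$. We write $\|\cdot\|$ for the norm of $L^2(\GG\backslash G)$ or of $L^2(\RR^\times,d^\times u)$, as appropriate. For $\psi\in C^\infty(\GG\backslash G)$ let
\[\|\psi\|_{S^d}:=\sum_{\ord\DD\leq d}\|\DD\psi\|,\qquad
W_\psi(u):=\int_0^1\psi(n(x)a(u))\,e(-x)\,dx.\]
The identities $\exp(tH)=a(e^{2t})$ and $a(u)n(t)=n(ut)a(u)$ in $G$ give
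\begin{equation}\label{HR}
W_{H\psi}=2uW_\psi',\qquad W_{R\psi}=2\pi iuW_\psi.
\end{equation}
The Casimir element $\Omega:=H^2-2H+4RL$ is the scalar $-4\lambda_\tau$ on the space $V_\tau^\infty$ of smooth vectors. By \eqref{HR}, this means that
\begin{equation}\label{ode}
u^2W_\psi''+\lambda_\tau W_\psi=-2\pi iuW_{L\psi},\qquad\psi\in V_\tau^\infty.
\end{equation}

Let $\TT$ be the space of right $K$-finite functions in $C_c^\infty(\GG\backslash G)$. It is stable under $\fg$. We shall use the following facts.

\smallskip
(A) \emph{The spectral theorem} (\cite[Section~2]{BrMo}, \cite[Section~4]{DFI}). A function $\Phi\in\TT$ has components $\Phi_\tau\in V_\tau^\infty$, each a finite combination of forms of pure weight, and $\Phi_\tau(g)$ is continuous in $(\tau,g)$. The map $\Phi\mapsto\Phi_\tau$ is linear and commutes with $\fg$. For $T>0$ and a measurable function $m$ with $|m|\leq 1$, the function
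\[\Phi^{m,T}:=\int_{\tilde\lambda_\tau\leq T}m(\tau)\,\Phi_\tau\,d\tau\]
satisfies Bessel's inequality $\|\Phi^{m,T}\|\leq\|\Phi\|$. Moreover, $\|\Phi^{1,T}-\Phi\|\to 0$ as $T\to\infty$.

\smallskip
(B) \emph{Hecke theory} (\cite[Sections~4.1 and 6.2]{CoPS}, \cite[Section~6]{DFI}). For $\tau\neq\tau_0$, $\psi\in V_\tau^\infty$ and any integer $h\neq 0$,
\begin{equation}\label{hecke}
\int_0^1\psi(n(x)a(u))\,e(-hx)\,dx=\frac{\lambda_\tau(|h|)}{\sqrt{|h|}}W_\psi(hu).
\end{equation}
The trivial bound for the eigenvalues reads
\begin{equation}\label{trivial}
\frac{|\lambda_\tau(n)|}{\sqrt n}\leq\sum_{d\mid n}\frac1d\leq 1+\log n,\qquad n\geq 1.
\end{equation}

\smallskip
(C) \emph{The spectrum in level one.} The group $\SL_2(\ZZ)$ has no Laplace eigenvalue in $(0,1/4)$ (see \cite[Chapter~11]{Iw}) and no holomorphic cusp form of weight less than $12$. Thus $\Re\nu_\tau=0$ or $\nu_\tau\geq 11/2$ for every $\tau\neq\tau_0$.

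\smallskip
(D) \emph{Kirillov's theorem} (\cite[Sections~4.2--4.4]{CoPS}, \cite[Section~3]{JS}). If $\pi$ is cuspidal, then the ratio $\|W_\phi\|/\|\phi\|$ is the same positive number for all nonzero $\phi\in V_\pi^\infty$. Every $W\in C_c^\infty(\RR^\times)$ equals $W_\phi$ for a unique $\phi\in V_\pi^\infty$.

\smallskip
We apply (D) only to $\pi_1$ and $\pi_2$, and the size of the ratio plays no role.

\subsection{A choice of signs}

We recall Sobolev's inequality on $\GG\backslash G$ (cf.\ \cite[Appendix~B]{BR}): for smooth $\psi$,
\begin{equation}\label{sobolev}
\psi(n(x)a(y))\ll(y+y^{-1})^{1/2}\,\|\psi\|_{S^2},\qquad x\in\RR,\quad y>0.
\end{equation}
Indeed, fix a compact neighborhood $U$ of $1\in G$. As $\dim G=3$, the Euclidean Sobolev inequality gives $|\psi(g)|^2\ll\sum_{\ord\DD\leq 2}\int_{gU}|\DD\psi|^2$ uniformly in $g\in G$. The coset $\GG n(x)a(y)$ contains a point $g\in n(x')a(v)K$ with $1/2\leq v\leq\max(y,y^{-1})$. For this $g$ the set $gU$ meets $O(v)$ translates of the standard fundamental domain, and \eqref{sobolev} follows.

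\begin{lemma}\label{lemma1}
For $\Phi\in\TT$ and $g=n(x)a(y)$ with $y>0$ we have
\[\int_\tau|\Phi_\tau(g)|\,d\tau\ll(y+y^{-1})^{1/2}\,\|\Phi\|_{S^2}
\qquad\text{and}\qquad\int_\tau\Phi_\tau(g)\,d\tau=\Phi(g).\]
\end{lemma}

\begin{proof}
Differentiation under the integral sign gives $\DD(\Phi^{m,T})=(\DD\Phi)^{m,T}$. Hence (A) shows that $\|\Phi^{m,T}\|_{S^2}\leq\|\Phi\|_{S^2}$ and $\|\Phi^{1,T}-\Phi\|_{S^2}\to 0$. For the first claim, fix $g$ and choose $m$ so that $m(\tau)\Phi_\tau(g)=|\Phi_\tau(g)|$. Then apply \eqref{sobolev} to $\Phi^{m,T}$ and let $T\to\infty$. For the second claim, apply \eqref{sobolev} to $\Phi^{1,T}-\Phi$.
\end{proof}

We integrate the bound of Lemma~\ref{lemma1} over $0\leq x\leq 1$, with $R^j\Phi$ in place of $\Phi$. By \eqref{HR} this gives
\[\int_\tau|W_{\Phi_\tau}(u)|\,d\tau\ll u^{-j}(u+u^{-1})^{1/2}\,\|\Phi\|_{S^{2+j}},\qquad u>0,\quad j\geq 0.\]
Let $\sigma>1$. Taking $j=0$ for $u\leq 1$ and $j=\lfloor\sigma\rfloor+1$ for $u>1$, we obtain
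\begin{equation}\label{moment}
\int_\tau\int_0^\infty|W_{\Phi_\tau}(u)|\,u^{\sigma-1/2}\,d^\times u\,d\tau\ll_\sigma\|\Phi\|_{S^{3+\lfloor\sigma\rfloor}}.
\end{equation}

\subsection{A contour shift}

\begin{lemma}\label{lemma2}
For $\Phi\in\TT$ and $0<\eps<1/4$ we have
\[\int_{\tau\neq\tau_0}\sup_{y>0}\frac{|W_{\Phi_\tau}(y)|}{y^{1/2-\eps}}\,d\tau\ll_\eps\|\Phi\|_{S^5}.\]
\end{lemma}

\begin{proof}
Write $\psi:=\Phi_\tau$ and $\nu:=\nu_\tau$. We apply \eqref{moment} to all $\DD\Phi$ and all rational $\sigma>1$. It follows that, for almost every $\tau$, all the Mellin transforms
\[M_{\DD\psi}(s):=\int_0^\infty W_{\DD\psi}(u)\,u^{s-1/2}\,d^\times u\]
converge absolutely for $\Re s>1$. They are therefore holomorphic in this half-plane and bounded in each closed vertical strip inside it.

The left side of \eqref{ode} equals $\bigl((u\frac{d}{du}-\frac12)^2-\nu^2\bigr)W_\psi$, so two integrations by parts yield
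\[(s^2-\nu^2)\,M_\psi(s)=-2\pi i\,M_{L\psi}(s+1),\qquad\Re s>1.\]
There are no boundary terms, because $M_\psi$, $M_{H\psi}$ and $M_{H^2\psi}$ converge absolutely. By (C), the polynomial $s^2-\nu^2$ has no zero in the strip $\eps\leq\Re s\leq 1+\eps$, and $M_{L\psi}(s+1)$ is holomorphic and bounded there. We can thus apply Mellin inversion on $\Re s=1+\eps$ and move the contour to $\Re s=\eps$:
\[W_\psi(y)=-\int_{(\eps)}\frac{M_{L\psi}(s+1)}{s^2-\nu^2}\,y^{1/2-s}\,ds.\]
The points $\pm\nu$ are at distance at least $\eps$ from this line, so $\int_{(\eps)}|s\pm\nu|^{-2}\,|ds|\leq\pi/\eps$. By Cauchy--Schwarz,
\[\sup_{y>0}\frac{|W_\psi(y)|}{y^{1/2-\eps}}\leq\frac{\pi}{\eps}\int_0^\infty|W_{L\psi}(u)|\,u^{1/2+\eps}\,d^\times u.\]
Now integrate over $\tau$ and use \eqref{moment} for $L\Phi$ with $\sigma=1+\eps$.
\end{proof}

\subsection{Fourier coefficients of smooth functions}

Fix $a,b,c\geq 0$. Consider families $(W_\tau)_{\tau\neq\tau_0}$ of functions in $C^a(0,\infty)$ that are measurable in $\tau$, and identify two families if they agree for almost all $\tau$. Let $\WW$ be the space of those for which the norms
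\[N_\eps\bigl((W_\tau)\bigr):=\sum_{j=0}^a\int_{\tau\neq\tau_0}\tilde\lambda_\tau^c\,\sup_{y>0}
\frac{\bigl|(y\frac{d}{dy})^jW_\tau(y)\bigr|}{\min(y^{1/2-\eps},y^{1/2-b-\eps})}\,d\tau,\qquad 0<\eps<1/4,\]
are all finite. By the usual Riesz--Fischer argument, $\WW$ is complete for this system of norms.

\begin{lemma}\label{lemma3}
Let $\Phi$ be a smooth function on $\GG\backslash G$ such that every $\DD\Phi$ is bounded. There is a family $(W_\tau)\in\WW$, depending linearly on $\Phi$, such that
\begin{equation}\label{coefficient}
\int_0^1\Phi(n(x)a(y))\,e(-hx)\,dx=\int_{\tau\neq\tau_0}\frac{\lambda_\tau(h)}{\sqrt h}W_\tau(hy)\,d\tau
\end{equation}
for all integers $h>0$ and all $y>0$, and
\begin{equation}\label{Nbound}
N_\eps\bigl((W_\tau)\bigr)\ll_{\eps,a,b,c}\|\Phi\|_{S^{5+a+b+2c}},\qquad 0<\eps<1/4.
\end{equation}
\end{lemma}

\begin{proof}
For $\Phi\in\TT$ we take $W_\tau:=W_{\Phi_\tau}$. Then \eqref{coefficient} follows from Lemma~\ref{lemma1}, Fubini's theorem and \eqref{hecke}. Replacing $\Phi$ by $\Omega^{c'}R^{b'}H^j\Phi$ replaces $W_\tau$ by
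\[(-4\lambda_\tau)^{c'}(2\pi iy)^{b'}\Bigl(2y\frac{d}{dy}\Bigr)^jW_\tau.\]
Lemma~\ref{lemma2}, applied to these functions with $j\leq a$, $b'\in\{0,b\}$ and $c'\in\{0,c\}$, gives \eqref{Nbound}.

A general $\Phi$ is a limit of elements of $\TT$ in every Sobolev norm. To see this, multiply it by $\chi(v/T)$, where $v$ is the height in the standard fundamental domain and $\chi\in C_c^\infty(\RR)$ equals $1$ on $[-1,1]$. Each derivative of this cutoff is bounded uniformly in $T\geq 2$, so the product tends to $\Phi$ as $T\to\infty$. Then truncate the Fourier series of the product along $K$. Hence the map $\Phi\mapsto(W_\tau)$ extends by continuity, and \eqref{Nbound} persists. So does \eqref{coefficient}, since its left side is continuous in $\|\cdot\|_{S^2}$ by \eqref{sobolev}, and its right side is continuous on $\WW$ by \eqref{trivial}.
\end{proof}

\section{Bounds for cusp forms}

For an integer $d\geq 0$ and $W\in C^{2d}(\RR^\times)$ put
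\[\|W\|_{B^d}:=\sum_{(i,j)\in I_d}\|u^iW^{(j)}\|,\qquad
I_d:=\{(i,j)\in\ZZ^2:\ j\geq 0,\ i\leq d,\ j-i\leq d\}.\]
These norms increase with $d$. On $I_d$ we have $|i|\leq d$ and $j\leq 2d$, whence
\begin{equation}\label{BA}
\|W\|_{B^d}\ll_d\|W\|_{A^{2d}}.
\end{equation}

Let $W\in C^1(\RR^\times)$, and suppose that $Q(W):=\|uW\|+\|u^2W\|+\|u^2W'\|$ is finite. The function $f:=|u|^3|W|^2$ is integrable against $d^\times u$, so its infimum on each half-line is zero. Therefore
\begin{equation}\label{calculus}
\sup f\leq\int_{\RR^\times}|f'(u)|\,du\leq\|u^2W\|\bigl(3\|uW\|+2\|u^2W'\|\bigr)\ll Q(W)^2.
\end{equation}
Together with \eqref{trivial} this gives, for any cuspidal $\pi$ and with an absolute implied constant,
\begin{equation}\label{series}
\sum_{n\neq 0}\frac{|\lambda_\pi(|n|)|}{\sqrt{|n|}}\,|W(ny)|\ll y^{-3/2}\,Q(W),\qquad y>0.
\end{equation}

\begin{lemma}\label{lemma4}
Let $\pi$ be cuspidal, and let $\phi\in V_\pi^\infty$ have $W_\phi\in C_c^\infty(\RR^\times)$. Then
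\[\|\DD\phi\|_\infty\ll_d\tilde\lambda_\pi^{d+2}\,\|W_\phi\|_{B^{d+2}},\qquad\ord\DD\leq d.\]
\end{lemma}

\begin{proof}
Let $\psi\in V_\pi^\infty$ be arbitrary. Every point of $\GG\backslash G$ has a representative $n(x)a(y)\kappa$ with $y\geq 1/2$ and $\kappa\in K$. We expand the right translate $\pi(\kappa)\psi$ into a Fourier series in $x$. There is no constant term, so \eqref{hecke}, \eqref{series} and \eqref{HR} give
\[\psi(n(x)a(y)\kappa)\ll Q(W_{\pi(\kappa)\psi})\ll\sum_{\DD\in\{R,R^2,RH\}}\|W_{\DD\pi(\kappa)\psi}\|.\]
Here $\DD\pi(\kappa)\psi=\pi(\kappa)(\Ad(\kappa^{-1})\DD)\psi$, and $\Ad(\kappa^{-1})\DD$ is a combination of monomials of order at most $2$ with bounded coefficients. By (D), the norm $\psi\mapsto\|W_\psi\|$ is invariant under $\pi(\kappa)$. Hence
\begin{equation}\label{sup}
\|\psi\|_\infty\ll\sum_{\ord\DD\leq 2}\|W_{\DD\psi}\|.
\end{equation}

By \eqref{HR} and \eqref{ode}, the elements $H,R,L$ act on the functions $W_\psi$ by constant multiples of
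\[u\frac{d}{du},\qquad u,\qquad u\frac{d^2}{du^2}+\frac{\lambda_\pi}{u}.\]
Applied to $u^iW^{(j)}$, each of these operators produces terms of the same shape, in which $i$ and $j-i$ have grown by at most one. By induction,
\begin{equation}\label{derivatives}
\|W_{\DD\phi}\|\ll_d\tilde\lambda_\pi^d\,\|W_\phi\|_{B^d},\qquad\ord\DD\leq d.
\end{equation}
The lemma follows from \eqref{sup} with $\psi=\DD\phi$ and \eqref{derivatives} with $d+2$ in place of $d$.
\end{proof}

\section{Proof of Theorem~1}

Assume first that $W_1,W_2\in C_c^\infty(\RR^\times)$. By (D) there are unique $\phi_i\in V_{\pi_i}^\infty$ with $W_{\phi_i}=W_i$. Put $\Phi:=\phi_1\phi_2$. By Lemma~\ref{lemma4} and the Leibniz rule, every $\DD\Phi$ is bounded. Since $\GG\backslash G$ has finite volume, the same estimates give
\[\|\Phi\|_{S^{r-4}}\ll_r(\tilde\lambda_{\pi_1}+\tilde\lambda_{\pi_2})^r\sum_{r_1+r_2=r}\|W_1\|_{B^{r_1}}\|W_2\|_{B^{r_2}}.\]
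Let $(W_\tau)$ be the family attached to $\Phi$ by Lemma~\ref{lemma3}. Multiplying the Fourier series of $\phi_1$ and $\phi_2$, whose coefficients are given by \eqref{hecke}, we see that \eqref{coefficient} with $y=1/Y$ is the identity \eqref{main}. As $r-4=5+a+b+2c$, the bound \eqref{Nbound} yields
\begin{equation}\label{bilinear}
N_\eps\bigl((W_\tau)\bigr)\ll_{\eps,a,b,c}(\tilde\lambda_{\pi_1}+\tilde\lambda_{\pi_2})^r\sum_{r_1+r_2=r}\|W_1\|_{B^{r_1}}\|W_2\|_{B^{r_2}}.
\end{equation}
By \eqref{BA}, this implies \eqref{mainbound}.

It remains to remove the assumption on $W_{1,2}$. Any $W$ of finite $A^{2r}$-norm is a $B^r$-limit of functions in $C_c^\infty(\RR^\times)$. Indeed, with $\chi$ as before and $T\geq 1$, the $l$-th derivative of $\chi(T^{-1}\log|u|)$ is $O_l(|u|^{-l})$, and $(i,j)\in I_r$ implies $(i-l,j-l)\in I_r$ for $0\leq l\leq j$. So $\chi(T^{-1}\log|u|)W(u)$ tends to $W$ by dominated convergence, and this compactly supported function can be mollified.

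Consequently the bilinear map $(W_1,W_2)\mapsto(W_\tau)\in\WW$ extends by continuity to all weights allowed in the theorem, and it still satisfies \eqref{bilinear}. The identity \eqref{main} passes to the limit, on the left by \eqref{series} and $Q(W)\leq\|W\|_{B^2}$, and on the right by \eqref{trivial}. Finally, all our norms increase with $a,b,c$, so the family $(W_\tau)$ agrees with the one constructed for $a=b=c=0$. Thus it depends only on $\pi_{1,2}$ and $W_{1,2}$. \qed

\section{Proof of Theorem~2}

We use the weights $u^{k/2}e^{-zu}$ of \cite{BH1}. Instead of integrating over $z$, we set $z=s$. This cancels the exponential decay of the gamma function, as in the familiar rotation of the ray in Euler's integral.

For $1/2<\Re s<3/2$, let $w_s(u):=u^{k/2}e^{-su}$ when $u>0$ and $w_s(u):=0$ when $u<0$. Since $k>3(20+4c)$, we have
\[\|w_s\|_{A^d}\ll_k|s|^d,\qquad 0\leq d\leq 20+4c,\]
and $s\mapsto w_s$ is holomorphic with respect to these norms. We apply Theorem~\ref{theorem1} with $a=0$, $b=1$, $W_1(u)=w_s(u)$ and $W_2(u)=w_s(-u)$. It provides functions $W_\tau(y;s)$ such that
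\begin{equation}\label{exponential}
\sum_{\substack{m,n\geq 1\\ m-n=h}}\lambda_{\pi_1}(m)\lambda_{\pi_2}(n)\,(mn)^{\frac{k-1}{2}}\,y^ke^{-s(m+n)y}
=\int_{\tau\neq\tau_0}\frac{\lambda_\tau(h)}{\sqrt h}W_\tau(hy;s)\,d\tau
\end{equation}
for all $y>0$. Define
\[F_{k,\tau}(s):=\frac{s^{s+k-1}}{\Gamma(s+k-1)}\int_0^\infty W_\tau(y;s)\,y^{s-1}\,d^\times y.\]
By Stirling's formula the factor in front is $O_k(|s|^{1/2})$. To prove \eqref{dirichletbound} we may assume $\eps<1/4$. The bound then follows from \eqref{mainbound} with $\eps/2$ in place of $\eps$, because
\[\int_0^\infty\min\bigl(y^{\frac{1-\eps}{2}},y^{\frac{-1-\eps}{2}}\bigr)\,y^{\sigma-1}\,d^\times y\leq\frac4\eps,
\qquad\frac12+\eps<\sigma<\frac32.\]

For $1<\Re s<3/2$ we integrate \eqref{exponential} against $y^{s-1}d^\times y$ and obtain \eqref{dirichlet}. Fubini's theorem applies on the right by the estimate just made and \eqref{trivial}. It applies on the left because $\sum_n|\lambda_{\pi_i}(n)|^2n^{-\sigma}$ converges for $\sigma>1$. To verify this convergence, take $\phi\in V_{\pi_i}^\infty$ as in Lemma~\ref{lemma4} with $W_\phi=1$ on $[1,2]$. Then \eqref{hecke} and Parseval's identity give $\sum_{Y\leq n\leq 2Y}|\lambda_{\pi_i}(n)|^2/n\leq\|\phi\|_\infty^2$ for all $Y>0$.

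So far $F_{k,\tau}(s)$ is defined, for each $s$, only up to a null set of $\tau$, and we must choose representatives that are holomorphic in $s$. The map $(W_1,W_2)\mapsto(W_\tau)$ is bilinear and continuous, so $s\mapsto(F_{k,\tau}(s))_\tau$ is holomorphic with values in $L^1(d\tau)$. Let $z=z(s)$ map the strip conformally onto the unit disc, and expand this function as $\sum_jf_jz^j$ with $f_j\in L^1(d\tau)$. Then $\sum_j\|f_j\|_{L^1}\rho^j<\infty$ for all $0<\rho<1$. Hence, for almost every $\tau$, the series $\sum_jf_j(\tau)z^j$ converges in the whole disc. We take its sum as $F_{k,\tau}(s)$, and we put $F_{k,\tau}:=0$ for the remaining $\tau$. \qed

\end{document}
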